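\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{construction}[prop]{Construction}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\newtheorem*{remnono}{Remark}
\newcommand{\kb}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\BN}{\mathbf{BN}}
\newcommand{\Foam}{\mathbf{Foam}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\boxtimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Braided and symmetric monoidal 2-categories from foam evaluation}
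\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goertz, Marino and Wedrich constructed monoidal 2-categories with duals from $\mathfrak{gl}_N$-foams and from Bar-Natan's cobordisms decorated by a commutative Frobenius algebra. We show that each of them is the planar part of a braided monoidal 2-category with duals, and we determine when the braiding can be chosen symmetric. This is always possible for $\mathfrak{gl}_N$-foams, and indeed for an arbitrary evaluation of oriented foams. For Bar-Natan's cobordisms it is possible exactly when four explicit equations have a solution in the Frobenius algebra. We also prove non-existence and uniqueness results for braidings on the associated 2-categories of chain complexes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Jones polynomial and its relatives of type $A$ come from braidings on the Temperley--Lieb category and on categories of webs. These categories are categorified by 2-categories whose 2-morphisms are decorated surfaces \cite{BN} or foams \cite{QR,RW}. Goertz, Marino and Wedrich \cite{GMW} have made the categorifications monoidal. Over a commutative ring $\kb$, their Main Theorem provides locally linear semistrict monoidal 2-categories $\BN_A$, for each commutative Frobenius algebra $A$ free over $\kb$, and $\Foam_N$, from the Robert--Wagner evaluation. Both have spatial duality structures in the sense of \cite{BMS}. The general construction in \cite{GMW} requires a multiplicative foam evaluation for which every closed web is a direct sum of empty webs. Here we remove these hypotheses and ask how commutative the result can be made.

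\subsection{Foams and higher commutativity}
A monoidal 2-category may be braided, sylleptic or symmetric \cite{BaN,DS}. These are the $\mathbb E_2$-, $\mathbb E_3$- and $\mathbb E_\infty$-refinements of its $\mathbb E_1$-structure \cite{St}. A crossing is not a planar web, so we must allow new 1-morphisms. An \emph{envelope} of a locally linear monoidal 2-category $\mathcal C$ is a locally linear monoidal 2-category with the same objects which contains $\mathcal C$ as a locally full monoidal sub-2-category. Thus the 2-morphisms between the old 1-morphisms are unchanged. In a \emph{graded} envelope we require the coherence isomorphisms, including those of a braiding or syllepsis, to have degree zero.

A Frobenius algebra $A$ is finitely generated and projective over $\kb$. We write $m$, $\delta$ and $\tr$ for its multiplication, comultiplication and trace, and $H=m\delta(1)$ for its handle element.

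\begin{mainthm}
Let $\kb$ be a commutative ring.
\begin{enumerate}
\item Every evaluation of closed oriented trivalent or nilvalent foams, with no further hypothesis, yields a locally $\kb$-linear semistrict \emph{symmetric} monoidal 2-category with a spatial duality structure. It is an envelope of the monoidal 2-category of \cite{GMW} whenever the latter is defined. In particular, $\Foam_N$ has a symmetric envelope for every $N$.
\item For every commutative Frobenius algebra $A$, free or not, the unoriented 2-category $\BN_A$ has a \emph{braided} envelope with a spatial duality structure.
\item $\BN_A$ has a \emph{symmetric} envelope if and only if there are $\theta_+,\theta_-,\tau\in A$ with
\begin{equation}\label{eq:boy}
\theta_+\theta_-=H,\qquad \tau\theta_+=\theta_-^3,\qquad \tau\theta_-=\theta_+^3,\qquad \tau^2=H^2.
\end{equation}
\end{enumerate}
The duality structures in (1) and (2) extend those of \cite{GMW}, and the envelope of $\Foam_N$ is graded. If $A$ is graded of degree $2c$, then (2) and (3) hold for graded envelopes, with $\theta_\pm$ of degree $c$ and $\tau$ of degree $2c$.
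\end{mainthm}

Restricting (1) and (2) to planar webs recovers the Main Theorem of \cite{GMW}.

\begin{remnono}[On the equations]
The elements $\theta_\pm$ are the values of Boy's surface and its mirror image, and $\tau$ is the value of a twisted immersed torus. If $H=\theta^2$, then $(\theta,\theta,H)$ is a solution, but there are others. For $A=\Z[x]/(x^N)$ a symmetric envelope exists exactly when $N\neq2,4$, and a graded one exactly when $N$ is odd (Example~\ref{ex:xN}). For Khovanov's graded algebra $\Z[x]/(x^2)$ there is not even a graded sylleptic envelope, so (2) is optimal.
\end{remnono}

\begin{remnono}[On link homology]
The braidings above are not those of link homology. That subject uses another envelope, the 2-category $\cK(\mathcal C)$ of bounded complexes up to homotopy, and \cite{GMW} expect a braiding on its chain level version for $\Foam_N$. We show that there is very little choice in such a braiding, and that the analogous expectation for $\BN_A$ fails.
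\end{remnono}

\begin{thmB}
\leavevmode
\begin{enumerate}
\item Let $A$ have constant rank $r\geq2$ over $\kb\ne0$. If $\cK(\BN_A)$ has a braiding, then $r=2$, $H=0$, and $2=0$ in $\kb$.
\item Let $\kb$ be a field and $N\geq2$. In any braiding on $\cK(\Foam_N)$, the crossing of two upward $1$-labeled strands is the Khovanov--Rozansky complex or its inverse, up to shifts. This crossing determines the braiding on all objects and webs, including its coherence data, up to isomorphism. No braiding admits a syllepsis.
\end{enumerate}
\end{thmB}

We do not construct braidings on complexes. We also settle the existence of sylleptic envelopes of $\BN_A$ only in the graded situation of Proposition~\ref{prop:syl}.

\begin{remnono}[On earlier work]
The symmetric monoidal bicategory of surfaces is studied in \cite{SP}, and Gray categories with duals are extracted from defect TQFTs in \cite{CMS}. In characteristic zero, matrix factorizations accommodate virtual crossings \cite{KR} and form a symmetric monoidal bicategory \cite{CM}; part (1) is a counterpart for foams over any ring. The case $H=\theta^2$ of (3) corresponds to the unoriented TQFTs of Turaev and Turner \cite{TT} with trivial involution. The general equations come from Pinkall's classification of immersed surfaces \cite{Pi}. A braided monoidal 2-category of tangles is built from $\mathfrak{gl}_N$ homology in \cite[\S6]{MWW}. The closest precedent for Theorem~B(2) is the uniqueness theorem for Soergel bimodules in \cite{LMRSW}. That result is homotopy coherent, but it prescribes both the crossing and a braided fiber functor.
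\end{remnono}

\subsection{Approach}
In \S\ref{sec:sym} we build a 2-category of abstract foams without relations, where all coherence axioms are homeomorphisms. The evaluation enters only afterwards, through the universal construction of \cite{BHMV}, which is why it needs no hypothesis.

For unoriented surfaces, crossings produce M\"obius bands, which a Frobenius algebra need not be able to evaluate. In \S\ref{sec:BN} we show that a braiding allows one to impose a parity condition which excludes them. A symmetry does not: any symmetric envelope yields an invariant of immersed surfaces in $\R^3$, and this forces \eqref{eq:boy}. Theorem~B is proved in \S\ref{sec:cx} by studying invertible complexes.

\section{A symmetric monoidal 2-category}\label{sec:sym}

\subsection{Foams and evaluations}
Fix a labeling datum as in \cite[\S2.1]{GMW}. It consists of a set of labels, which is a semigroup in the trivalent case, and a commutative $\kb$-algebra of decorations for each label. We treat webs and foams as abstract polyhedra, as in \cite{RW}.

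A \emph{web} is a finite graph, possibly with circles, whose edges are oriented and labeled. Its vertices are univalent boundary points, merges and splits. At each merge or split the two thin edges are ordered. Reversing all orientations gives the web $W^r$. A \emph{foam} is glued from oriented labeled facets. Locally it is a web times an interval, or a cone on one of the tetrahedral webs of \cite[\S2.1]{GMW}. Its facets carry dots labeled by decorations. In the nilvalent case, webs and foams are just curves and surfaces. Everything in this section also applies to \emph{unoriented} curves and surfaces.

\begin{definition}
For a closed web $W$, let $P(W)$ be the $\kb$-module spanned by foams with boundary $W$. We work modulo homeomorphisms relative to the boundary, linearity in the dots, multiplication of dots on a common facet, and deletion of dots labeled $1$. An \emph{evaluation} is any linear map $\ev\colon P(\emptyset)\to\kb$. The \emph{state space} $\mathcal Z(W)$ is the quotient of $P(W)$ by all $\Sigma$ with $\ev(\Sigma\cup\Theta)=0$ for every $\Theta\in P(W^r)$.
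\end{definition}

\begin{remark}
We will need non-planar webs, for which the hypothesis of \cite{GMW} fails even for the Robert--Wagner evaluation over $\Z$ with $N\ge2$. Let $W$ be the theta web with labels $1,1,2$ whose thin edges are ordered oppositely at its two vertices. The foam $W\times S^1$ has $N(N-1)$ colorings. In each, the non-empty monochrome and bichrome surfaces are tori and exactly one seam is positive, so each contributes $-1$. Thus $\id_W$ has negative trace, and $W$ is not a sum of empty webs. The decomposition theorem of \cite{RW} concerns planar webs.
\end{remark}

\subsection{Objects, 1-morphisms and 2-morphisms}

\begin{construction}
We define a 2-category $\cP$. As in \cite[\S4.1]{GMW}, its objects are finite sequences of oriented labels, $\bt$ is concatenation, and $s^\#$ is obtained by reversing order and orientations. We write $|s|$ for the length of $s$.

The generating 1-morphisms are the cups, caps, merges and splits, together with a \emph{crossing} $(p,p')\to(p',p)$ for any two oriented labels. A 1-morphism, or \emph{diagram}, is a composable sequence of terms $x\bt G\bt y$ with $G$ a generator. It is \emph{planar} if it has no crossings. Reflecting $S\colon s\to t$ in a horizontal line and reversing orientations gives $S^*\colon t\to s$. The fold $\eta_s\colon\emptyset\to s\bt s^\#$ consists of nested cups. A diagram $S$ has an underlying web $|S|$, in which the two strands of a crossing are disjoint.

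For $S,T\colon s\to t$, join $|T|$ to $|S|^r$ by one interval for each boundary point, and set
\[
\Hom_{\cP}(S,T):=P(|T|\cup|S|^r).
\]
Vertical composition $\circ_v$ glues foams along the middle web. Horizontal composition $\circ_h$ glues them along the joining intervals. Tensoring with an object $x$, on either side, is disjoint union with $x\times I\times I$.
\end{construction}

We use the \emph{collar principle}: attaching a product $V\times I$ to a foam along a subweb $V$ of its boundary does not change the foam. Hence $|S|\times I$ is an identity 2-morphism, $\cP$ is a locally linear strict 2-category, and $x\bt-$ and $-\bt x$ are strict 2-functors, strictly associative in $x$. Moreover, an isomorphism $|S|\to|T|$ relative to the boundary has a mapping cylinder $S\to T$, which depends only on its isotopy class. Cylinders compose as the isomorphisms do, and composing a foam with a cylinder only changes the identification of its boundary.

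\begin{definition}
A \emph{wiring} of diagrams $W_1,\dots,W_r$, where $r\geq0$, is a diagram built from one copy of each $W_i$ and from cups, caps and crossings, such that the complement of the $|W_i|$ in the underlying web consists of intervals. Suppose two parallel wirings connect all endpoints in the same pattern. Then there is an isomorphism of their webs, unique up to isotopy, which fixes the boundary and each $|W_i|$. We call its cylinder \emph{canonical}.
\end{definition}

By this uniqueness, any two pastings of canonical cylinders between the same wirings are equal.

\subsection{Symmetry, duals and adjoints}

\begin{prop}\label{prop:P}
$\cP$ is a semistrict symmetric monoidal 2-category with a spatial duality structure.
\end{prop}
\begin{proof}
\emph{Symmetric monoidal structure.} Let $R_{x,y}\colon x\bt y\to y\bt x$ be the shuffle diagram with $|x||y|$ crossings, in which the strands of $x$ are moved one at a time. For $S\colon s\to t$ and $T\colon s'\to t'$ we take the canonical cylinders
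\begin{align*}
(S\bt t')(s\bt T)&\cong(t\bt T)(S\bt s'), & R_{y,x}R_{x,y}&\cong\id,\\
R_{t,x}(S\bt x)&\cong(x\bt S)R_{s,x}, & R_{x,y\bt z}&\cong(y\bt R_{x,z})(R_{x,y}\bt z),\\
R_{x,t}(x\bt S)&\cong(S\bt x)R_{x,s}, & R_{x\bt y,z}&\cong(R_{x,z}\bt y)(x\bt R_{y,z})
\end{align*}
as tensorator, syllepsis, naturality cells and hexagonators.

The axioms in \cite{BaN,DS} are of two kinds. The first kind says that the cells in the left column are natural with respect to a 2-morphism $\Sigma$. By the collar principle, both sides are the disjoint union of $\Sigma$ with the identity foam of the other argument. Every other axiom equates two pastings of the displayed cells between wirings of the diagrams named in that axiom, and so it holds.

\emph{Duality.} The axioms are listed in \cite[\S4.6]{GMW}. For $\Sigma\colon S\to T$, let $\Sigma^*$ be the same foam read as a 2-morphism $T^*\to S^*$. This is an involutive 2-functor which reverses both compositions and commutes with tensoring by objects. Let $\varepsilon_S\colon\id_t\to SS^*$ be the foam $|S|\times I$. Clearly $\varepsilon_{x\bt S\bt y}=x\bt\varepsilon_S\bt y$. In the three identities
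\begin{gather*}
(\Sigma\circ_h\id)\circ_v\varepsilon_S=(\id\circ_h\Sigma^*)\circ_v\varepsilon_T,\qquad
(\id\circ_h\varepsilon_{S^*}^*)\circ_v(\varepsilon_S\circ_h\id)=\id_S,\\
(\id\circ_h\varepsilon_U\circ_h\id)\circ_v\varepsilon_S=\varepsilon_{SU},
\end{gather*}
the collar principle identifies both sides with $\Sigma$, with $|S|\times I$, and with $|SU|\times I$, respectively. The triangulator $\triangledown_s\colon(\eta_s^*\bt s)(s\bt\eta_{s^\#})\to\id_s$ is the canonical cylinder. Its axioms, including the swallowtail identity, equate pastings of canonical cylinders with $r=0$.

\emph{Spatiality.} Let ${}^\#W$ and $W^\#$ be the two mates of a diagram $W$. They are wirings of $W$ with the same pattern. We must show that the comparison map $\Delta_W\colon{}^\#W\to W^\#$ equals $(\Delta_{W^*})^*$. By its definition \cite[(32)]{BMS}, reproduced in \cite[\S4.6]{GMW},
\[
\Delta_W=(\id\circ_h\kappa)\circ_v(\varepsilon_{W^\#}\circ_h\id),
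\]
where $\kappa\colon(W^\#)^*\circ{}^\#W\to\id$ is obtained from $\varepsilon_W^*$ by whiskering with strands and composing with tensorators and triangulators. By the collar principle, $\kappa$ is a product joining the two copies of $|W|$ by the identity. Hence $\Delta_W$ is the canonical cylinder. The same then holds for $(\Delta_{W^*})^*$.
\end{proof}

\begin{remark}\label{rem:two}
The proof is unchanged if each crossing comes in a positive and a negative copy, exchanged by $*$, and $R_{x,y}$ is built from positive ones.
\end{remark}

\subsection{Universal construction}\label{sec:univ}
Let $\cQ$ be a locally linear semistrict monoidal 2-category with a linear map $\ev\colon\End(\id_\emptyset)\to\kb$. A \emph{closure} is a map $\Hom(S,T)\to\End(\id_\emptyset)$ obtained by repeatedly tensoring with objects and composing, vertically or horizontally, with fixed 2-morphisms. A 2-morphism is \emph{negligible} if all its closures evaluate to zero.

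By definition, the negligible 2-morphisms form an ideal for all these operations. The quotient $\cQ/\!\ev$ therefore inherits the monoidal structure and any braiding or symmetry. It also inherits any spatial duality structure, since $\Sigma^*$ is the mate of $\Sigma$ and so lies in the ideal generated by $\Sigma$.

\begin{proof}[Proof of the Main Theorem (1)]
By Proposition~\ref{prop:P}, $\cP/\!\ev$ has the required structure. Every closure in $\cP$ is a linear combination of maps $\Sigma\mapsto\Sigma\cup\Theta$. Conversely, let $\Sigma\colon S\to T$ and $\Theta\colon T\to S$, and put
\[
\beta=\varepsilon_S^*\circ_v((\Theta\circ_v\Sigma)\circ_h\id)\circ_v\varepsilon_S\in\End(\id_t).
\]
Then
\begin{equation}\label{eq:trace}
\Sigma\cup\Theta=\varepsilon_{\eta_t^*}^*\circ_v\bigl(\id\circ_h(\beta\bt t^\#)\circ_h\id\bigr)\circ_v\varepsilon_{\eta_t^*}
\end{equation}
is a closure of $\Sigma$. Hence $\Hom_{\cP/\!\ev}(S,T)=\mathcal Z(|T|\cup|S|^r)$.

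For planar $S$ and $T$, this is the module of 2-morphisms defined in \cite[\S4.2]{GMW}. The compositions there are induced by foams which glue their two inputs,\footnote{We read these foams as described in the introduction of \cite{GMW}. In \cite[\S4.2]{GMW} their facets are listed with genus zero, but the genus must be computed from the gluing and can be positive.} and the structure 2-morphisms are the same product foams as ours. So the planar part of $\cP/\!\ev$ is the monoidal 2-category of \cite{GMW}, with its duality structure.

For gradings we use the degree $\deg$ of foams and the facet weights $\alpha$ from \cite[\S3.5]{GMW}. Thus $\alpha(a)=-a(N-a)$ for $\mathfrak{gl}_N$, and $\alpha=-c$ for a Frobenius algebra of degree $2c$. In both cases $\deg(|S|\times I)=\frac12\sum_p\alpha(p)$, where $p$ runs over the boundary points of $S$. Give a 2-morphism $\Sigma$ the degree $\deg\Sigma-\frac12\sum_p\alpha(p)$. By additivity of the Euler characteristic, all compositions preserve this degree, and cylinders have degree zero.
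\end{proof}

\section{Envelopes of the Bar-Natan 2-categories}\label{sec:BN}

\subsection{Neck cutting}
From now on diagrams in this section are unoriented and nilvalent, with one generating object $X$, a cup $u$ and a cap $n$. The 1-morphisms of $\BN_A$ are the planar diagrams, and $\Hom(S,T)=A^{\otimes\Gamma}$, where $\Gamma$ is the set of circles in $|T|\cup|S|$. This module is spanned by the TQFT values of dotted surfaces embedded in the cube, which compose by stacking. For $b\in A^{\otimes\Gamma}$, let $D(b)\colon S\to T$ and $D'(b)\colon T\to S$ be unions of embedded disks with dots $b$.

Let $\cQ$ be a locally linear semistrict monoidal 2-category whose 1-morphisms are diagrams and whose 2-morphisms are spanned by dotted surfaces, composed by gluing. The surfaces may be subject to a condition or carry extra structure, but embedded surfaces must give 2-morphisms, compatibly with stacking. Suppose that an element $\mu(F)\in A$ is assigned to each closed connected surface $F$ of $\cQ$. Evaluate $F$ with a dot $a$ to $\tr(\mu(F)a)$, and extend multiplicatively.

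\begin{lemma}\label{lem:neck}
Assume the following.
\begin{enumerate}
\item[(a)] If $F$ is embedded of genus $g$, then $\mu(F)=H^g$.
\item[(b)] Let $F$ be a component of a closure of a surface $\Sigma$ between planar diagrams. Cut $F$ along $\partial\Sigma$ and cap off with disks to obtain $F_1,\dots,F_r$. Then $\mu(F)=H^\ell\prod_j\mu(F_j)$, where $\ell$ is the first Betti number of the graph with vertices the $F_j$ and edges the cutting circles.
\end{enumerate}
Then $\cQ/\!\ev$ is an envelope of $\BN_A$.
\end{lemma}
\begin{proof}
Let $\sum_ib_i\otimes b_i'$ be the copairing of $A^{\otimes\Gamma}$. Contracting the functionals $\tr(a_j\,\cdot)$ with one copairing of $A$ for each edge of a connected graph gives $\tr(H^\ell\prod_ja_j)$. So (b) says that
\[
\Sigma-\sum_i\ev\bigl(\Sigma\cup D'(b_i)\bigr)\,D(b_i')
\]
is negligible. The map $\Sigma\mapsto\Sigma\cup D'(b)$ is a closure by \eqref{eq:trace}. By (a), $\ev(D(b')\cup D'(b))$ is the perfect trace pairing. Hence $D$ identifies $A^{\otimes\Gamma}$ with $\Hom_{\cQ/\!\ev}(S,T)$. Again by (a), an embedded surface corresponds to its TQFT value, so the identification respects compositions.
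\end{proof}

\subsection{A braided envelope}
The next construction is modeled on Whitney's congruence, by which a closed surface in $\R^4$ with normal Euler number zero has even Euler characteristic. We use positive and negative crossings, as in Remark~\ref{rem:two}.

Define a fourth root of unity $\omega(S)\in\mathbb C$ for every diagram, multiplicatively under composition. A crossing contributes $i^{\pm1}$ according to its sign. A cup with $j$ strands to its left contributes $(-1)^j$, and such a cap contributes $(-1)^{j+1}$. This is a form of the Kauffman bracket with loop value $-1$. For $S\colon s\to t$, put $e(S)=(|t|-|s|)/2$, which is the number of cups minus the number of caps. Then
\begin{equation}\label{eq:omega}
\begin{gathered}
\omega(x\bt S\bt y)=(-1)^{|x|e(S)}\omega(S),\qquad \omega(R_{x,y})=i^{|x||y|},\\
\omega(S^*)=(-1)^{e(S)}\omega(S)^{-1}.
\end{gathered}
\end{equation}
For a surface $\Sigma$ between diagrams $s\to t$, put $d(\Sigma)=\chi(\Sigma)-(|s|+|t|)/2$. A union $\Sigma_0$ of components of $\Sigma\colon S\to T$ is a 2-morphism $S_0\to T_0$ between the diagrams obtained by erasing all other strands.

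\begin{definition}
The surface $\Sigma$ is \emph{admissible} if $\omega(T_0)=(-1)^{d(\Sigma_0)}\omega(S_0)$ for every union $\Sigma_0$ of its components.
\end{definition}

\begin{proof}[Proof of the Main Theorem (2)]
Under both compositions, $d$ is additive and $\omega(T)/\omega(S)$ is multiplicative. Both quantities are unchanged by $*$ and by tensoring with objects, by \eqref{eq:omega}. A union of components of a composite is a composite of unions of components. Hence admissible surfaces are closed under all these operations.

Next we check the structure cells. Erasing strands turns each of them into a cell of the same kind, so it suffices to test $\Sigma_0=\Sigma$. Cylinders have $d=0$, so their source and target must have equal $\omega$.
\begin{itemize}
\item For the tensorator this holds because $|s|\equiv|t|\pmod2$.
\item For the naturality cells it holds because $i^{|x|(|t|-|s|)}=(-1)^{|x|e(S)}$.
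\item For the hexagonators, and for the canonical cylinders $R^*R\cong\id$ and $RR^*\cong\id$, it is immediate.
\item For the triangulator, $\omega(\eta_s^*\bt s)\,\omega(s\bt\eta_s)=(-1)^{|s|+|s|^2}=1$.
\end{itemize}
Finally, $\varepsilon_S$ is admissible because $d(\varepsilon_S)=-e(S)$ and $\omega(SS^*)=(-1)^{e(S)}$.

Thus admissible surfaces span a sub-2-category $\cQ\subset\cP$ which inherits the braiding and the spatial duality structure, though not the syllepsis. A closed connected admissible surface $F$ has even Euler characteristic, so we may put $\mu(F)=H^{1-\chi(F)/2}$. Condition (a) of Lemma~\ref{lem:neck} is clear. For (b), there are $r+\ell-1$ cutting circles, so $\chi(F)=\sum_j\chi(F_j)-2(r+\ell-1)$. If $A$ is graded, the evaluation preserves degrees.
\end{proof}

\subsection{Immersed surfaces and a symmetric envelope}
A \emph{form} is a map $Q\colon V\to\Z/4$ on a finite-dimensional $\mathbb F_2$-vector space, such that $Q(v+w)=Q(v)+Q(w)+2\,v\cdot w$ for a nondegenerate symmetric pairing. It is \emph{even} if it takes even values, and \emph{odd} otherwise. We use two classical results.

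First, forms are classified by their rank, their parity and the additive Brown invariant in $\Z/8$ \cite{Br,Pi}. Odd forms are sums of the rank one forms $\langle\pm1\rangle$, with invariants $\pm1$. Even forms are sums of two planes $E_0$ and $E_4$, with invariants $0$ and $4$. The only planes with a non-zero vector on which $Q$ vanishes are $E_0$ and $\langle1,-1\rangle$.

Second, a closed surface $F$ immersed in $\R^3$ has a form $Q_F$ on $H_1(F;\mathbb F_2)$, which counts the half-twists of the band around an embedded curve. By Pinkall's theorem \cite{Pi}, this gives a bijection from regular homotopy classes of connected immersed surfaces, up to reparametrization, to isomorphism classes of forms. It takes connected sums to orthogonal sums, and an embedded surface of genus $g$ to $E_0^{g}$.

\begin{lemma}\label{lem:mu}
Solutions of \eqref{eq:boy} correspond to homomorphisms $\mu$ from the monoid of forms to $(A,\cdot)$ with $\mu(E_0)=\mu\langle1,-1\rangle=H$, via $\theta_\pm=\mu\langle\pm1\rangle$ and $\tau=\mu(E_4)$.
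\end{lemma}
\begin{proof}
The classification gives
\[
E_4^2\cong E_0^2,\qquad E_4\oplus\langle\pm1\rangle\cong\langle\mp1\rangle^3,\qquad E_0\oplus\langle\pm1\rangle\cong\langle1,-1,\pm1\rangle,
\]
so $\mu$ yields a solution. Conversely, a solution satisfies $\theta_+^4=\tau H=\theta_-^4$. The class of $\langle1\rangle^a\oplus\langle-1\rangle^b$ determines $a+b$ and $a\bmod4$, so we may send it to $\theta_+^a\theta_-^b$. Send $E_0^a\oplus E_4^b$ to $H^a\tau^b$, which is well defined since $\tau^2=H^2$. The last two displayed isomorphisms show that the resulting map is multiplicative.
\end{proof}

\begin{proof}[Proof of the Main Theorem (3), sufficiency]
We return to a single type of crossing. Equip each diagram $S$ with a bundle monomorphism $\nu_S\colon T|S|\to\R^2$. On cups and caps it is the derivative of the usual drawing. On all other strands, including those of crossings, it is constant and vertical.

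A \emph{formal immersion} of a smooth surface $\Sigma\colon S\to T$ is a homotopy class, relative to the boundary, of bundle monomorphisms $T\Sigma\to\R^3$. We require these to equal $\nu_S\oplus1$ at the bottom and $\nu_T\oplus1$ at the top, and to be constant along the sides. Let $\cQ$ be defined like $\cP$, using surfaces with formal immersions. Embedded surfaces give 2-morphisms of $\cQ$ through their derivatives.

The six families of cylinders displayed in the proof of Proposition~\ref{prop:P} only insert or delete segments on which $\nu$ is constant. They therefore carry product formal immersions, and so do their pastings. The first part of that proof now shows that $\cQ$ is symmetric monoidal.

By the Smale--Hirsch theorem \cite{Hi}, a closed connected surface $F$ of $\cQ$ is a regular homotopy class of immersed surfaces. Put $\mu(F)=\mu(Q_F)$, using Lemma~\ref{lem:mu}. Condition (a) of Lemma~\ref{lem:neck} holds.

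For (b), the value of $Q_F$ on an embedded curve depends only on the formal immersion near that curve. It vanishes on each cutting circle, since there the formal immersion extends over a disk of $D$. These circles therefore span an $\ell$-dimensional subspace $L$ on which $Q_F$ vanishes, and the form induced on $L^\perp/L$ is $\bigoplus_jQ_{F_j}$. Splitting off one plane for each basis vector of $L$, we see that $Q_F$ is the sum of $\bigoplus_jQ_{F_j}$ and $\ell$ planes, each isomorphic to $E_0$ or $\langle1,-1\rangle$. This gives (b).

In the graded case $\mu(F)$ has degree $c(2-\chi(F))$, so the evaluation preserves degrees.
\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of the Main Theorem (3), necessity]
Let $\cS$ be any symmetric envelope. We extend the evaluation of embedded surfaces to immersed ones. The method is the usual Cerf theory behind the cobordism hypothesis in low dimensions, compare \cite{SP}.

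\emph{Step 1: curves.} Let $L$ be a closed curve immersed in the plane, on which the second coordinate is a Morse function. The critical points cut $L$ into arcs. Each arc runs from a minimum to a maximum, and the two arcs at a critical point are ordered from left to right. By the coherence theorem for symmetric monoidal bicategories \cite{GO}, tensor products in $\cS$ may be indexed by unordered finite sets. So the 1-morphism
\[
G(L)\colon\ \emptyset\xrightarrow{\ \bt_{\text{minima}}\,u\ }X^{\bt\{\text{arcs}\}}\xrightarrow{\ \bt_{\text{maxima}}\,n\ }\emptyset
\]
is defined up to canonical isomorphism. It ignores the double points of $L$ and the relative heights of the critical points.

In a generic regular homotopy these data change only when a pair of critical points is born or dies. There we apply $\triangledown_X$, $\triangledown_X^*$ or an inverse. In a generic two-parameter family, the only further events are swallowtail points and simultaneous births or deaths. The swallowtail identities hold in $\BN_A$, and the interchange law holds in $\cS$. Hence a regular homotopy from $L$ to $L'$ induces an isomorphism $G(L)\to G(L')$ which depends only on its homotopy class.

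The same construction applies to curves with endpoints, compatibly with gluing. For embedded curves it returns the 1-morphisms of $\BN_A$ and the 2-morphisms traced out by planar isotopies.

\emph{Step 2: surfaces.} Let $F$ be a closed dotted surface immersed in $\R^3$. Assume that the height is a Morse function, and that its critical points and the dots lie at distinct heights. Near each of these points the sheet through it is embedded. After a level-preserving isotopy, the part of this sheet in a small box is a 2-morphism $\sigma$ of $\BN_A$ between diagrams $\emptyset\to X^{\bt j}$. At these heights the rest of $F$ is a product $M\times I$, and $M$ defines a 1-morphism $G(M)\colon X^{\bt j}\to\emptyset$. Compose the 2-morphisms $\id_{G(M)}\circ_h\sigma$ with the isomorphisms which Step~1 assigns to the intervening level curves. The result is an element
\[
Z(F)\in\End(\id_\emptyset)=\kb.
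\]

We may equally use a larger embedded piece $\sigma$, provided the rest of $F$ has no critical points or dots at its heights. Indeed, in $\BN_A$ such a piece is the composite of its elementary pieces and of planar isotopies. Consequently every relation of $\BN_A$ may be applied inside an embedded piece. Isotopy invariance in $\BN_A$ shows that $Z(F)$ is independent of the choices made near each point. It also shows that $Z(F)$ is unchanged when two critical points cancel, or when a dot moves across a critical point. Exchanging the heights of two distinct points preserves $Z(F)$ by the interchange law.

These are all the events in a generic regular homotopy. So $Z$ is a regular homotopy invariant. It is multiplicative under disjoint union, as one sees by placing the two surfaces at different heights. It also satisfies the sphere, dot and neck-cutting relations of $\BN_A$.

\emph{Step 3: forms.} For connected $F$, define $\mu(F)\in A$ by requiring that $F$ with a dot $a$ has value $\tr(\mu(F)a)$. By Pinkall's theorem, $\mu(F)$ depends only on $Q_F$. The sphere has $\mu=1$, and cutting the neck of a connected sum shows that $\mu$ is multiplicative. The standard torus and the usual immersed Klein bottle have forms $E_0$ and $\langle1,-1\rangle$. Each has an embedded neck, and cutting it leaves an immersed sphere with the dot $H$. So both have $\mu=H$, and Lemma~\ref{lem:mu} gives a solution of \eqref{eq:boy}.

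In a graded envelope, saddles have degree $c$ and extrema have degree $-c$. Hence $\mu(F)$ has degree $c(2-\chi(F))$, as required.
\end{proof}

\subsection{Syllepses and examples}
In the graded case, a shorter argument applies even to sylleptic envelopes.

\begin{prop}\label{prop:syl}
Let $A$ be graded of degree $2c>0$, and zero in degrees above $2c$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\BN_A$ has a graded symmetric envelope;
\item[(ii)] $\BN_A$ has a graded sylleptic envelope;
\item[(iii)] $H$ is a product of two elements of degree $c$.
\end{enumerate}
\end{prop}
\begin{proof}
If $H=\theta_+\theta_-$ as in (iii), then $(\theta_+,\theta_-,0)$ solves \eqref{eq:boy} for degree reasons. It remains to prove that (ii) implies (iii).

Up to isomorphisms of degree zero, the 1-morphisms of a sylleptic envelope form a symmetric monoidal category. We compute there, writing $R=R_{X,X}$. Both $u$ and $Ru$ are coevaluations, so $Ru=(\gamma\bt X)u$ for an invertible $\gamma$. Applying $R$ gives $Ru=(X\bt\gamma^{-1})u$. Taking right adjoints instead, whose units have degree $-c$ on both sides, gives $nR=n(\gamma^{-1}\bt X)$.

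Put $K=(X\bt R\bt X)(u\bt u)$, and let $n_j$ cap off the strands $j$ and $j+1$ of $X^{\bt4}$. The zigzag relations give
\[
n_1K=Ru=(X\bt\gamma^{-1})u=n_2K.
\]
By naturality of $R$, a dot on any of the four outputs of $K$ acts in the same way on $n_1K$. This action identifies $\End(n_1K)\cong\End(u)$ with $A$. The two saddles $n_1\to n_2\to n_1$ have degree $c$, and their composite is $\delta(1)$, placed on the cap and on the third strand. After whiskering with $K$, they become two elements of degree $c$ in $A$ whose product is $m\delta(1)=H$.
\end{proof}

\begin{example}\label{ex:xN}
Let $A=\Z[x]/(x^N)$, with $\tr$ the coefficient of $x^{N-1}$ and $\deg x=2$. Then $H=Nx^{N-1}$ and $c=N-1$. For $N=1$ the triple $(1,1,1)$ solves \eqref{eq:boy}. For $N=3$ and $N\geq5$ we may take
\[
\theta_+=x^{\lfloor(N-1)/2\rfloor},\qquad\theta_-=Nx^{\lceil(N-1)/2\rceil},\qquad\tau=0.
\]
This solution is graded if $N$ is odd. If $N$ is even, then $A$ vanishes in degree $c$, so there is no graded sylleptic envelope.

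For $N=2,4$ there is no solution at all. The $x$-adic orders of $\theta_\pm$ add up to $N-1$, and $\theta_+^4=\theta_-^4$ forces both to be positive. This excludes $N=2$. For $N=4$ we may assume that $\theta_+$ has order $1$ and $\theta_-$ has order $2$. Then $\tau\theta_+=\theta_-^3=0$ gives $\tau\in(x^3)$, and so $\tau\theta_-=0\neq\theta_+^3$.
\end{example}

\section{Braidings on chain complexes}\label{sec:cx}
The monoidal 2-category $\cK(\mathcal C)$ is obtained by replacing each hom category of $\mathcal C$ with the bounded homotopy category of its additive idempotent completion. For $\Foam_N$ we first adjoin grading shifts $q^j$. A braiding then has structure cells of degree zero, natural with respect to homogeneous 2-morphisms of every degree.

\subsection{Bar-Natan complexes}

\begin{proof}[Proof of Theorem B(1)]
Every planar endomorphism of $X\bt X$ is a summand of a sum of copies of $\one=\id$ or of $U=un$. The morphisms factoring through sums of copies of $U$ form a monoidal ideal. Let $\pi$ be the quotient functor. The composites $\one\to U\to\one$ span $\delta(A)$, so
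\[
\End(\pi\one)=\Lambda:=(A\otimes A)/\delta(A).
\]
Every object of the quotient is a summand of a sum of copies of $\pi\one$. Hence the left and right actions of $\Lambda$ on it agree.

Let $R=R_{X,X}$ be a braiding. By naturality, $a\otimes1$ acting below $R$ is homotopic to $1\otimes a$ acting above it. So $a\otimes1-1\otimes a$ acts null-homotopically on $\pi R$. Since $\pi R$ is invertible, this element vanishes in $\Lambda$. Therefore $\ker m\subset\delta(A)$.

Both modules are direct summands of $A\otimes A$, of ranks $r^2-r$ and $r$. Thus $r=2$ and they are equal. It follows that $H=m\delta(1)=0$, and that $2=\tr(H)=0$.
\end{proof}

\subsection{Invertible complexes of webs}
Let $\kb$ be a field and $N\geq2$, and let all labels lie in $\{1,\dots,N\}$. We use the following results about planar webs.
\begin{itemize}
\item The MOY relations lift to isomorphisms in $\Foam_N$. For parallel webs, the graded dimension of $\Hom(W,W')$ is the MOY polynomial of $W'\cup W^r$, shifted as in \S\ref{sec:univ} \cite{RW}. It is non-zero, as every closed planar web has a coloring.
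\item Over $\mathbb Q(q)$, the MOY relations present the category of tensor products of exterior powers of the vector representation of $U_q(\mathfrak{gl}_N)$ and their duals. See \cite{CKM}, and \cite{LT,LTV} for the $\mathfrak{gl}_N$ formulation.
\end{itemize}
In particular, the completed hom categories are Krull--Schmidt. Moreover, identity webs and the webs $x\bt G\bt y$ with $G$ a generator have only scalar endomorphisms of degree zero.

Let $Y\colon(2)\to(1,1)$ be the upward split and $B=YY^*$. The dimension formula shows that $\one$ and $B$ are indecomposable, and not isomorphic up to shift. Their classes span the split Grothendieck group of $\End((1,1))$ over $\mathbb Q(q)$ as far as webs are concerned. By Krull--Schmidt, every such web is therefore a sum of shifts of $\one$ and $B$. Likewise, $Y$ and $\id_{(1)}$ are the only indecomposables of their hom categories, up to shift.

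The Khovanov--Rozansky crossing complex is $C=\mathrm{Cone}(qB\to\one)$, formed with the unzip foam. It is invertible, and $CB\simeq q^2B[1]$; see \cite{QR}.

\begin{lemma}\label{lem:pic}
Every invertible endomorphism $R$ of $(1,1)$ in $\cK(\Foam_N)$ is isomorphic to $q^jC^k[h]$ for some $j,k,h\in\Z$.
\end{lemma}
\begin{proof}
We use a standard observation about minimal bounded complexes of free modules over a finite-dimensional graded local algebra. If such a complex has no self-maps of non-zero homological degree, up to homotopy, then it is concentrated in one degree. Otherwise, mapping a summand of its first term isomorphically to a shifted summand of its last term would give such a self-map.

Apply this to $RY$, which has the same self-maps as $Y$. We find that $RY$ is a shift of $Y$, so $RB$ is a shift of $B$. Next apply it to the image of $R$ modulo the monoidal ideal generated by $B$. We find that the minimal complex of $R$ contains exactly one shifted copy of $\one$. After multiplying by a shift and a power of $C$, we may assume that this copy is $\one$ in homological degree zero, and that $RB$ lies in homological degree zero. Then so does $R^{-1}B$.

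Suppose the last term of $R$ lies in a degree $h>0$. It has a summand $q^jB$, and by minimality the inclusion $q^jB[-h]\to R$ is not null-homotopic. But
\[
\Hom(q^jB[-h],R)=\Hom(q^jR^{-1}B[-h],\one)=0.
\]
Dually, $R$ has no terms in negative degrees. Being invertible, $R$ is indecomposable, so $R\cong\one$.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem B(2)]
\emph{The crossing.} By Lemma~\ref{lem:pic}, $R_{1,1}$ is a shift of some $C^k$. In the Grothendieck ring,
\[
[C]^k=1+\frac{(-q^2)^k-1}{[2]}\,[B].
\]
In a braided monoidal category with duals, the partial trace of a self-braiding is invertible. Hence
\[
[N]+\frac{(-q^2)^k-1}{[2]}\,[N-1]
\]
is a unit of $\Z[q^{\pm1}]$. This fails for $k=0$. For $k\geq2$ the expression contains the distinct monomials $q^{1-N}$ and $q^{2k+N-3}$. The case $k\leq-2$ follows by $q\mapsto q^{-1}$. So $k=\pm1$. A syllepsis would give $R_{1,1}^2\cong\one$, which is impossible since $[B]$ occurs in $[C]^{\pm2}$.

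\emph{Other objects.} Let $R$ and $R'$ be braidings with $R_{1,1}\cong R'_{1,1}$, and put $V_{x,y}=(R'_{x,y})^{-1}R_{x,y}$. By the hexagons, $V_{x,y}\cong\id$ if $x$ and $y$ consist of upward $1$'s. Let $W$ split each strand of $(a,b)$ completely into $1$'s. Naturality gives $WV_{a,b}\cong W$. Since $W^*W\cong[a]![b]!\,\id$, the Krull--Schmidt property gives $V_{a,b}\cong\id$. Braidings with dual objects are determined by taking mates, and braidings with products by the hexagons. So we can choose isomorphisms $\phi_{x,y}\colon R_{x,y}\to R'_{x,y}$ for all $x,y$. Each is unique up to a scalar, and we now rescale them.

\emph{Naturality cells.} For a pair of webs $(W_1,W_2)$, the two naturality cells differ by an automorphism $\lambda(W_1,W_2)$ of $W_1\bt W_2$ of degree zero. This is multiplicative under composition. It is a scalar when the pair contains a single generator, and hence it is always a scalar. Parallel pairs admit a non-zero 2-morphism between them, so by naturality $\lambda$ depends only on the source and target.

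The \emph{weight} of an object is the signed sum of its labels. Two objects are joined by a web exactly when they have the same weight. Choose a base pair of objects for each pair of weights, and rescale $\phi_{x,y}$ using the value of $\lambda$ on a pair of webs from the base pair to $(x,y)$. This achieves $\lambda=1$. We remain free to rescale by a function $\Z^2\to\kb^\times$ of the weights.

\emph{Hexagonators.} The two families of hexagonators now differ by scalars $\alpha(x;y,z)$ and $\beta(x,y;z)$. Hexagonators are modifications, so these scalars depend only on the weights. Three of the axioms in \cite{BaN} say that $\alpha(x;-,-)$ is a 2-cocycle on $\Z$, that $\beta(-,-;z)$ is one, and that $\beta$ is multiplicative in $z$ when $\alpha$ is multiplicative in $x$.

Rescaling changes $\alpha$ by a coboundary in the second variable of $\phi$, and $\beta$ by a coboundary in the first. Since $H^2(\Z;\kb^\times)=0$, we can achieve $\alpha=1$. Then $\beta$ is a 2-cocycle with values in $\Hom(\Z,\kb^\times)$, and it is again a coboundary. The rescaling which removes it is multiplicative in the second variable, so it preserves $\alpha=1$. Now $\phi$ intertwines the naturality cells of all webs and all hexagonators, which is the asserted isomorphism.
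\end{proof}

\end{document}
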